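\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cotr}{\mathrm{cotr}}
\newcommand{\trd}{\mathrm{trd}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\OM}{\mathcal{O}_M}
\newcommand{\SM}{\mathcal{S}M}
\newcommand{\ES}{\mathrm{E}\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mG}{\mathfrak{G}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\h}{\hbar}
\newcommand{\dia}{\diamond}
\newcommand{\bul}{\bullet}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pred}{Proposition}
\newtheorem{teo}{Theorem}

\title{A short proof of the algebraic index theorem\\ for Poisson manifolds}
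\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The algebraic index theorem of Dolgushev and Rubtsov equates the quantum index density of an idempotent with the classical index density of its principal symbol. We prove it by showing that the two densities are the values of one trace on two conjugate idempotents. The argument works for all gauge transformations allowed in the definitions of the densities, so it also shows that neither density depends on them.
\end{abstract}

\section{Introduction}

The algebraic index theorem was first established for symplectic manifolds \cite{Fedosov}, \cite{NT}; see \cite{CD}, \cite{FFS} for a local form. D. Tamarkin and B. Tsygan \cite{TT} stated a cyclic version for Poisson manifolds, which was proved in \cite{CFW} using the formality of cyclic chains \cite{Will}. Our subject is a different version, due to V. Dolgushev and V. Rubtsov \cite{DR}, which is formulated in terms of the formality of Hochschild chains \cite{thesis}, \cite{Sh}.

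Fix a smooth real Poisson manifold $(M,\pi_1)$ with algebra of functions $\OM$. Let $\OM^\h=(\OM[[\h]],*)$ be a deformation quantization of it, and let the formal Poisson structure $\pi=\h\pi_1+\dots$ represent Kontsevich's class of $*$. Formality gives a trace $\trd$ on $\OM^\h$ with values in the Poisson homology $HP_0(M,\pi)$. Its values on idempotent matrices define {\it the quantum index density}
\begin{equation}\label{ind}
\ind([P])=\trd(\tr\,P)\,.
\end{equation}
For a vector bundle $E$, the formality theorem of \cite{Endom} gives a deformation of the algebra $\End(E)$ together with a trace $\trd_E$ on it. {\it The classical index density} is
\begin{equation}\label{ind-c}
\ind_c([E])=\trd_E(1_E)\,.
\end{equation}
Theorem 1 of \cite{DR} says that the diagram
\begin{equation}\label{diag}
\begin{array}{ccccc}
K_0(\OM^\h) & & \stackrel{\ind}{\longrightarrow} & & HP_0(M,\pi)\\[0.1cm]
 & \searrow^{\sigma} & & {}^{\ind_c}\!\nearrow & \\[0.1cm]
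 & & K_0(\OM) & &
\end{array}
\end{equation}
commutes, where the principal symbol map $\sigma$ is reduction modulo $\h$.

The only proof we know of is the original one, which adapts the method of \cite{CD}. It constructs a new Fedosov connection for which the symbol of $P$ is flat, constructs an equivalence with the old connection, and compares the resulting cycles by an explicit homotopy. It also relies on separate proofs that the densities are independent of various choices.

We construct no new connection and no equivalence. The gauge transformation in the definition of $\ind_c([E])$ already contains a connection $B$ on $E$, and $B$ is flat for degree reasons. If $P$ is an $N\times N$ idempotent with symbol $E$, we put the connection $B\oplus 0$ on the sum of $E$ and the trivial bundle of rank $N$. Then $1_E$ and $P$ become idempotents of a single algebra of flat sections, and a single trace on this algebra computes both densities. The two idempotents are conjugate modulo $\h$, hence conjugate, and the theorem follows.

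The tools are known. The trace map twisted by a connection comes from \cite{Endom}, and its deformed version occurs in \cite{DR}. Symplectic analogues of its properties appear in \cite{CD}, \cite{FFS}. The lifting of sections to flat ones goes back to B. Fedosov \cite{Fedosov}. Our algebra of flat sections is a linking algebra in the sense of Morita theory \cite{BGR}, and its off-diagonal block is analogous to S. Waldmann's bimodule \cite{Wald}. The conjugation of idempotents is the standard argument for the rigidity of $K_0$; compare \cite{BW}, \cite{Ros}.

Section 2 collects the constructions on which the statement of the theorem rests. Section 3 treats the trace attached to a flat connection. In Section 4 we define the densities and find the connection $B$. The theorem is stated and proved in Section 5, and Section 6 compares the two proofs.

\section{Preliminaries}

Everything in this section is taken from \cite{thesis} and \cite{Endom}, with the sign conventions of \cite{Endom}, \cite{DR}.

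We write $C^\bul$ and $C_\bul$ for normalized Hochschild cochains and chains, with differentials $\pa$ and $\mb$. Cochains are polydifferential operators and chains are completed accordingly. An element of $C^k$ has $k+1$ arguments and degree $k$, so $C^{-1}$ is the algebra itself. An element of $C_k$ has degree $-k$. Cochains form a differential graded Lie algebra (DGLA) with bracket $[\,,\,]_G$, and $R$ denotes their action on chains. An element of $C^0$ acts by the Leibniz rule. An element of $C^{-1}$ acts by inserting itself, with signs, after each tensor factor.

If $(\cL,d)$ is a DGLA over $\mathbb{R}[[\h]]$, we adjoin $d$ to it as an element of degree $1$ with $[d,x]=dx$. On a DGLA module this element acts by the differential. The group $\mG(\cL)=\exp(\h\cL^0)$ acts on $\cL$ by $\exp(\ad_\xi)$ and on modules by $\exp(R_\xi)$. Its action $\alpha\mapsto T[\alpha]$ on Maurer-Cartan elements is defined by
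\begin{equation}\label{gauge}
T(d+\alpha)=d+T[\alpha]\,.
\end{equation}

Let $\SM$ be the sheaf of formal power series in the fiber coordinates $y^i$ of $TM$. A torsion free connection on $TM$, arbitrary but fixed throughout, determines the Fedosov differential $D$ on $\Om^\bul(\SM)$ \cite[Chapter 4]{thesis}. It is a derivation of square zero which extends the De Rham differential, and
\begin{equation}\label{D}
D=-dy^i\frac{\pa}{\pa y^i}+(\mbox{terms which do not lower the degree in } y)\,.
\end{equation}
Here $dy^i$ is the coordinate basis of one-forms on $M$. Every function $a$ has a unique $D$-flat extension $\la(a)$ with $\la(a)|_{y=0}=a$. Taking (co)chains of $\SM$ over $\OM$, we obtain a DGLA and a module
$$
\cL=\Om^\bul(C^\bul(\SM))[[\h]]\,,\qquad \cM=\Om^\bul(C_\bul(\SM))[[\h]]\,,
$$
on which $d$ acts as $D+\pa$ and $D+\mb$. There is a quasi-isomorphism of DGLAs $\la_D:C^\bul(\OM)[[\h]]\to\cL$. Its values are $D$-flat, have exterior degree $0$, and satisfy
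$$
\la_D(\Phi)(\la a_0,\dots,\la a_k)=\la(\Phi(a_0,\dots,a_k))\,.
$$

For a vector bundle $E$ put $\ES=\End(E)\otimes_{\OM}\SM$ and
$$
\cL_E=\Om^\bul(C^\bul(\ES))[[\h]]\,,\qquad \cM_E=\Om^\bul(C_\bul(\ES))[[\h]]\,.
$$
In a local trivialization of $E$, sections of $\ES$ are matrices and $D$ acts on their entries. So $d$ is defined locally, and so are the maps \cite{Loday}
\begin{equation}\label{tr}
\tr(a_0\otimes\dots\otimes a_k)=\sum (a_0)_{i_0i_1}\otimes(a_1)_{i_1i_2}\otimes\dots\otimes(a_k)_{i_ki_0}\,,
\end{equation}
$$
\cotr(\Phi)(a_0,\dots,a_k)_{ij}=\sum\Phi\big((a_0)_{ii_1},\dots,(a_k)_{i_kj}\big)\,.
$$
The signs are such that, for $B\in\Om^1(\ES)=\Om^1(C^{-1}(\ES))$, the cochain $\pa B$ acts as the derivation $[B,\ ]$. In particular $[\pa B,B]_G=[B,B]$.

We need three facts from \cite[Section 3]{Endom}.

\begin{enumerate}
\item[(F1)] The local form $\Gamma^E$ of a connection on $E$ can be corrected by a global element of $\Om^1(\ES)$ to a form $\ga$ with $D\ga+\ga\ga=0$.

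\item[(F2)] For any such $\ga$, the complex $(\Om^\bul(\ES),D+[\ga,\ ])$ is acyclic in positive degrees, and every $a\in\End(E)$ has a unique closed extension $\la^E(a)$ with $\la^E(a)|_{y=0}=a$. In view of (\ref{D}), this is the formal Poincar\'e lemma in the variables $y$. Note that $\la^E(1_E)=1_E$.

\item[(F3)] The element $d+\pa\ga$ defines global differentials on $\cL_E$ and $\cM_E$. The map $\la^E$ extends to a quasi-isomorphism of DGLAs $\la^E_D:C^\bul(\End(E))[[\h]]\to\cL_E$ with values in exterior degree $0$. The maps
$$
\cotr^{tw}=\exp(-\ad_\ga)\circ\cotr:\cL\to\cL_E\,,\qquad
\tr^{tw}=\tr\circ\exp(R_\ga):\cM_E\to\cM
$$
are globally defined. The first is a morphism of DGLAs. The second is a chain map, and
\begin{equation}\label{module}
\tr^{tw}\circ R_{\cotr^{tw}(\xi)}=R_\xi\circ\tr^{tw}\,,\qquad \xi\in\cL\,.
\end{equation}
\end{enumerate}

\section{Twisting the trace map by a flat connection}

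Write $a*b=ab+\Pi(a,b)$ with $\Pi\in\h\,C^1(\OM)[[\h]]$. Then
$$
a\dia b=ab+\la_D(\Pi)(a,b)
$$
is an associative product on $\SM[[\h]]$. The differential $D$ is a derivation of $\dia$, and $\la(a*b)=\la(a)\dia\la(b)$.

We extend $\dia$ to matrices. Since $\dia$ is $\OM$-bilinear, this gives a global product on $\ES[[\h]]$. Let $\pa_\dia$ and $\mb_\dia$ be its Hochschild differentials. In a trivialization of $E$, the element
$$
d_\dia=d+\cotr(\la_D\Pi)
$$
acts as $D+\pa_\dia$ on cochains and as $D+\mb_\dia$ on chains. Our traces will take values in
$$
\cH=H^0(\cM,\,D+\mb_\dia)\,.
$$

\begin{defi}
A $\dia$-connection on $E$ is a sum $B=\Gamma+\beta$, where $\Gamma$ is the local form of an ordinary connection on $E$ and $\beta\in\Om^1(\ES)[[\h]]$ is global. It is flat if $DB+B\dia B=0$.
\end{defi}

A $\dia$-connection gives the global derivation $D_B=D+[B,\ ]_\dia$, and $D_B^2=0$ if $B$ is flat. We denote by $W_B$ the algebra of global sections of $\ES[[\h]]$ annihilated by $D_B$.

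The only computation we need is the following identity, valid for every $\dia$-connection in every trivialization (compare \cite[Lemma 1]{Endom}):
\begin{equation}\label{key}
\exp(-\ad_B)(d_\dia)=d_\dia+\pa_\dia B+(DB+B\dia B)\,.
\end{equation}
Indeed, $B$ has total degree $0$ and $[C^{-1},C^{-1}]_G=0$. Hence successive applications of $-\ad_B=[\ ,B]_G$ give
$$
d_\dia\ \mapsto\ DB+\pa_\dia B\ \mapsto\ [B,B]_\dia=2\,B\dia B\ \mapsto\ 0\,.
$$

Now put
$$
\tr_B=\tr\circ\exp(R_B):\cM_E\to\cM\,.
$$
The exponential is a finite sum, since $R_B$ raises the exterior degree. The map $\tr_B$ is globally defined. Indeed, $R_\Gamma$ commutes with $R_\beta$, and $\tr\circ R_\Gamma=0$ because the chains are normalized and the entries of $\Gamma$ do not depend on $y$. Thus $\tr_B=\tr\circ\exp(R_\beta)$. Finally, (\ref{tr}) does not depend on the trivialization because the tensor products are taken over $\OM$.

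\begin{pred}\label{trace}
If $B$ is flat, then $\tau_B(a)=[\tr_B(a)]$ defines a map $\tau_B:W_B\to\cH$, and
\begin{equation}\label{cyc}
\tau_B(a\dia b)=\tau_B(b\dia a)\,.
\end{equation}
If $B'$ is a flat $\dia$-connection on a second bundle, $a\in W_B$ and $a'\in W_{B'}$, then
\begin{equation}\label{sum}
\tau_{B\oplus B'}(a\oplus a')=\tau_B(a)+\tau_{B'}(a')\,.
\end{equation}
\end{pred}
{\bf Proof.} Let both sides of (\ref{key}) act on chains. Since $B$ is flat, we get
$$
\exp(-R_B)\circ(D+\mb_\dia)\circ\exp(R_B)=D_B+\mb_\dia\,,
$$
where $D_B=D+R_{\pa_\dia B}$ acts on chains by the Leibniz rule. The map (\ref{tr}) commutes with $D$ and with $\mb_\dia$, so
$$
(D+\mb_\dia)\circ\tr_B=\tr_B\circ(D_B+\mb_\dia)\,.
$$
For $a,b\in W_B$ we have
$$
(D_B+\mb_\dia)\,a=0\,,\qquad (D_B+\mb_\dia)(a\otimes b)=\pm(a\dia b-b\dia a)\,.
$$
Hence $\tr_B(a)$ is a cycle and (\ref{cyc}) holds. If all the matrices in (\ref{tr}) are block diagonal, the indices of a nonzero term lie in one block. This gives (\ref{sum}). $\Box$

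\medskip

We call $s(a)=a|_{y=0,\,\h=0}\in\End(E)$ the symbol of a section $a$ of $\ES[[\h]]$. Clearly $s(a\dia b)=s(a)s(b)$.

\begin{lem}\label{lift}
If $B$ is flat, then $s:W_B\to\End(E)$ is surjective, and an element of $W_B$ with invertible symbol is invertible in $W_B$.
\end{lem}
{\bf Proof.} The form $\ga=B|_{\h=0}$ satisfies $D\ga+\ga\ga=0$, so (F2) applies to $D_0=D+[\ga,\ ]$. Given $w_0\in\End(E)$, start with $w=\la^E(w_0)$. Suppose that $D_Bw=\h^kc+O(\h^{k+1})$ with $k\ge1$. Then $D_B^2=0$ gives $D_0c=0$, so $c=D_0v$ for some $v$, and $D_B(w-\h^kv)=O(\h^{k+1})$. These corrections converge $\h$-adically to an element of $W_B$ with symbol $w_0$.

If $u\in W_B$ has an invertible symbol, then $u$ is $\dia$-invertible by the geometric series, first in $y$ and then in $\h$. The inverse lies in $W_B$ because $D_B$ is a derivation. $\Box$

\section{The trace density and the two index densities}

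Let us spell out the definitions of \cite[Section 4]{DR}. The fiberwise $L_\infty$ quasi-isomorphisms of Kontsevich \cite{K} and Shoikhet \cite{Sh}, twisted by the flat lift of $\pi$, produce a Maurer-Cartan element $\alpha\in\h\cL^1$ and a linear map
$$
\Theta:H^0(\cM,\,D+\mb+R_\alpha)\to HP_0(M,\pi)\,;
$$
see \cite[Section 5.3]{thesis}. The two densities share $\alpha$ and $\Theta$, and we will not need formulas for either.

Since $\pi$ represents Kontsevich's class of $*$, there is $T\in\mG(\cL)$ with
\begin{equation}\label{T}
T[\la_D\Pi]=\alpha\,.
\end{equation}
It gives the map $\Theta_T:\cH\to HP_0(M,\pi)$, $[c]\mapsto\Theta[Tc]$. The trace density is
\begin{equation}\label{trd}
\trd(a)=\Theta_T[\la(a)]\,,\qquad a\in\OM^\h\,.
\end{equation}

For a vector bundle $E$, choose $\ga$ as in (F1). A quasi-isomorphism of DGLAs induces a bijection on gauge classes of formal Maurer-Cartan elements \cite{GM}. Applying this to $\la^E_D$, choose a Maurer-Cartan element $\Pi_E\in\h\,C^1(\End(E))[[\h]]$ and $T_E\in\mG(\cL_E)$ with
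\begin{equation}\label{TE}
T_E[\la^E_D\Pi_E]=\cotr^{tw}(\alpha)\,.
\end{equation}
The element $\Pi_E$ deforms the product of $\End(E)$, and the trace density of the deformed algebra is
\begin{equation}\label{trdE}
\trd_E(a)=\Theta\big[\tr^{tw}\,T_E\,\la^E(a)\big]\,.
\end{equation}
The index densities are now given by (\ref{ind}) and (\ref{ind-c}). We do not assume that they are independent of $T$, $\ga$, $\Pi_E$ or $T_E$.

\begin{pred}\label{B}
For any $T$, $\ga$, $\Pi_E$, $T_E$ as above, there is a flat $\dia$-connection $B$ on $E$ such that
$$
\trd_E(1_E)=\Theta_T\big(\tau_B(1_E)\big)\,.
$$
\end{pred}
{\bf Proof.} Let $\widehat T\in\mG(\cL_E)$ be the image of $T$ under $\cotr^{tw}$, and put $S=\widehat T^{-1}T_E$. By (\ref{T}), (\ref{TE}) and (\ref{module}),
\begin{equation}\label{S}
S[\la^E_D\Pi_E]=\cotr^{tw}(\la_D\Pi)\,,\qquad
\tr^{tw}\circ T_E=T\circ\tr^{tw}\circ S\,.
\end{equation}
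The Lie algebra $\h\cL_E^0$ is the direct sum of the subalgebra $\h\,\Om^0(C^0(\ES))[[\h]]$ and the abelian ideal $\h\,\Om^1(C^{-1}(\ES))[[\h]]$. Therefore
$$
S=\exp(\eta)\exp(\varphi)
$$
with $\eta$ in the ideal and $\varphi$ in the subalgebra. We take $B=\ga+\eta$.

To see that $B$ is flat, work in a trivialization of $E$. Identity (\ref{key}) at $\h=0$ and (F1) give $\exp(-\ad_\ga)(d)=d+\pa\ga$. So, by (\ref{gauge}), the first equation in (\ref{S}) reads
$$
S(d+\pa\ga+\la^E_D\Pi_E)=d+\pa\ga+\cotr^{tw}(\la_D\Pi)=\exp(-\ad_\ga)(d_\dia)\,.
$$
Apply $\exp(-\ad_\eta)$ to both ends. Since $[\eta,\ga]_G=0$, identity (\ref{key}) yields
$$
\exp(\ad_\varphi)(d+\pa\ga+\la^E_D\Pi_E)=d_\dia+\pa_\dia B+(DB+B\dia B)\,.
$$
As $\varphi$ has exterior degree $0$, the left side is $d$ plus terms of exterior degree at most $1$. The component of exterior degree $2$ on the right is $DB+B\dia B$. Hence $B$ is flat.

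The cochain $\varphi$ is normalized, so $R_\varphi(1_E)=0$. Consequently
$$
\tr^{tw}\,S\,(1_E)=\tr\,\exp(R_\ga)\exp(R_\eta)(1_E)=\tr_B(1_E)\,.
$$
The second equation in (\ref{S}) now turns (\ref{trdE}) into the required formula. $\Box$

\section{The index theorem}

\begin{teo}[V. Dolgushev and V. Rubtsov, \cite{DR}]\label{main}
Let $P\in\Mat_N(\OM^\h)$ be an idempotent, and let $E$ be a vector bundle isomorphic to the image of $q=P|_{\h=0}$. Then, for all choices of $T$, $\ga$, $\Pi_E$ and $T_E$,
\begin{equation}\label{goal}
\trd(\tr\,P)=\trd_E(1_E)\,.
\end{equation}
Formulas (\ref{ind}) and (\ref{ind-c}) define homomorphisms which do not depend on these choices, and diagram (\ref{diag}) commutes.
\end{teo}
{\bf Proof.} Let $B$ be the flat $\dia$-connection of Proposition \ref{B}, and let $I_N$ be the trivial bundle of rank $N$. Equip $E\oplus I_N$ with the flat $\dia$-connection $B\oplus0$, and write $W=W_{B\oplus0}$, $\tau=\tau_{B\oplus0}$. The algebra $W$ contains the idempotents
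$$
e=\begin{pmatrix}1_E&0\\0&0\end{pmatrix},\qquad
f=\begin{pmatrix}0&0\\0&\la(P)\end{pmatrix},
$$
where $\la$ is applied to each entry of $P$. By (\ref{sum}), $\tau(e)=\tau_B(1_E)$ and $\tau(f)=[\la(\tr\,P)]$. So Proposition \ref{B} and (\ref{trd}) give
$$
\trd_E(1_E)=\Theta_T(\tau(e))\,,\qquad \trd(\tr\,P)=\Theta_T(\tau(f))\,.
$$
In view of (\ref{cyc}), equation (\ref{goal}) will follow once $e$ and $f$ are shown to be conjugate in $W$.

Choose bundle maps $i:E\to I_N$ and $p:I_N\to E$ with $p\,i=1_E$ and $i\,p=q$. The endomorphism
$$
w_0=\begin{pmatrix}0&p\\ i&1-q\end{pmatrix}
$$
exchanges the two copies of $E$ in $E\oplus I_N$. It satisfies $w_0^2=1$ and $w_0\,s(e)=s(f)\,w_0$. By Lemma \ref{lift} it is the symbol of some $w\in W$. Put
$$
u=f\dia w\dia e+(1-f)\dia w\dia(1-e)\ \in W\,.
$$
Then $u\dia e=f\dia u$, and $s(u)=w_0\,s(e)+w_0\,(1-s(e))=w_0$. By Lemma \ref{lift} again, $u$ is invertible in $W$. Thus $f=u\dia e\dia u^{-1}$, and (\ref{goal}) is proved.

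The right side of (\ref{goal}) does not involve $T$, so $\ind$ is independent of $T$. Every idempotent matrix over $\OM$ is the reduction of an idempotent matrix over $\OM^\h$ \cite[Eq. (6.1.4)]{Fedosov}. Hence (\ref{goal}) applies to every direct summand $E$ of a trivial bundle. Its left side shows that $\trd_E(1_E)$ depends only on the isomorphism class of $E$. Taking $P\oplus P'$ shows that both sides are additive. So both densities descend to $K_0$, and (\ref{goal}) says that $\ind=\ind_c\circ\sigma$ on generators. $\Box$

\medskip
\noindent{\bf Remark.} The proof is unchanged for complex valued functions and complex vector bundles.

\section{Concluding remarks}

\subsection{Comparison with the original proof}

We use the definitions of \cite{DR} but none of the statements proved there. In the numbering of its arXiv version, the following steps are no longer needed.

\begin{enumerate}
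\item The recursion for a connection adapted to $q$, the proof that $q$ is flat for it, and the recursion for an equivalence with $D$ (Proposition 9, Lemma 2 and Proposition 10). Our connection is read off from $T$ and $T_E$, and $e$ and $f$ are flat because it is block diagonal. The one induction that remains is the linear one in Lemma \ref{lift}.

\item The explicit homotopy between two cycles (Proposition 11). The only boundary we use is that of $a\otimes b$.

\item The comparison of twisted chains of quasi-isomorphisms (Lemma 1, Propositions 4 and 6), and the prior proofs that the densities do not depend on the lift of $q$, on the gauge transformations, or on the connection on $E$ (Propositions 1, 7 and part of 8). These independence statements now follow from (\ref{goal}).

\item The assumption that $*$ is a natural star-product (Condition 1). We never use a filtration that mixes $y$ and $\h$.
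\end{enumerate}

\subsection{The role of formality}

The equality $\tau(e)=\tau(f)$ holds already in $\cH$, before $\Theta$ is applied. So Theorem \ref{main} is valid for every torsion free connection on $TM$ and every choice of the formality morphisms from which the two densities are built. Proposition 8 of \cite{DR} also compares the classical densities for different connections on $TM$. That is a separate statement, which we neither use nor reprove.

\begin{thebibliography}{99}

\bibitem{BGR} L.G. Brown, P. Green, and M.A. Rieffel, Stable isomorphism and strong Morita equivalence of $C^*$-algebras, Pacific J. Math. {\bf 71} (1977) 349--363.

\bibitem{BW} H. Bursztyn and S. Waldmann, Deformation quantization of Hermitian vector bundles, Lett. Math. Phys. {\bf 53} (2000) 349--365; arXiv:math/0009170.

\bibitem{CFW} A.S. Cattaneo, G. Felder, and T. Willwacher, The character map in deformation quantization, Adv. Math. {\bf 228} (2011) 1966--1989; arXiv:0906.3122.

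\bibitem{CD} P. Chen and V.A. Dolgushev, A simple algebraic proof of the algebraic index theorem, Math. Res. Lett. {\bf 12} (2005) 655--671; arXiv:math/0408210.

\bibitem{thesis} V.A. Dolgushev, A proof of Tsygan's formality conjecture for an arbitrary smooth manifold, PhD thesis, MIT, 2005; arXiv:math/0504420. See also: A formality theorem for Hochschild chains, Adv. Math. {\bf 200} (2006) 51--101.

\bibitem{Endom} V.A. Dolgushev, Formality theorem for Hochschild (co)chains of the algebra of endomorphisms of a vector bundle, Math. Res. Lett. {\bf 14} (2007) 757--767; arXiv:math/0608112.

\bibitem{DR} V.A. Dolgushev and V.N. Rubtsov, An algebraic index theorem for Poisson manifolds, J. Reine Angew. Math. {\bf 633} (2009) 77--113; arXiv:0711.0184.

\bibitem{Fedosov} B.V. Fedosov, Deformation quantization and index theory, Akademie Verlag, Berlin, 1996.

\bibitem{FFS} B. Feigin, G. Felder, and B. Shoikhet, Hochschild cohomology of the Weyl algebra and traces in deformation quantization, Duke Math. J. {\bf 127} (2005) 487--517.

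\bibitem{GM} W. Goldman and J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds, Publ. Math. IH\'ES {\bf 67} (1988) 43--96.

\bibitem{K} M. Kontsevich, Deformation quantization of Poisson manifolds, Lett. Math. Phys. {\bf 66} (2003) 157--216.

\bibitem{Loday} J.-L. Loday, Cyclic homology, Springer-Verlag, Berlin, 1992.

\bibitem{NT} R. Nest and B. Tsygan, Algebraic index theorem, Commun. Math. Phys. {\bf 172} (1995) 223--262.

\bibitem{Ros} J. Rosenberg, Rigidity of $K$-theory under deformation quantization, arXiv:q-alg/9607021.

\bibitem{Sh} B. Shoikhet, A proof of the Tsygan formality conjecture for chains, Adv. Math. {\bf 179} (2003) 7--37.

\bibitem{TT} D. Tamarkin and B. Tsygan, Cyclic formality and index theorems, Lett. Math. Phys. {\bf 56} (2001) 85--97.

\bibitem{Wald} S. Waldmann, Morita equivalence of Fedosov star products and deformed Hermitian vector bundles, Lett. Math. Phys. {\bf 60} (2002) 157--170; arXiv:math/0201181.

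\bibitem{Will} T. Willwacher, Formality of cyclic chains, arXiv:0804.3887.

\end{thebibliography}

\end{document}
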